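\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sW}{{\mathsf W}}
\newcommand{\tb}{{\tilde b}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1\/}}
\numberwithin{equation}{section}
\begin{document}
\title{On the classification of evolution systems\\
admitting a master symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
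The method of Finkel and Fokas produces a candidate master symmetry from a scaling. We determine all polynomial systems with positive weights and invertible linear part, of any order and with any number of components, for which this candidate is a master symmetry without correction terms. Up to polynomial changes of variables, they correspond bijectively to Rota--Baxter operators on a two-step nilpotent Lie algebra. Their hierarchies are given in closed form, and each is linearized by a matrix Cole--Hopf transformation. Examples and an application to conservation laws are included.
\end{abstract}

\noindent Mathematics Subject Classification: 37K10, 37K30, 35Q53, 17B38\\
Keywords: master symmetries, linearizable systems, Rota--Baxter operators, conservation laws

\section{Introduction}

Master symmetries first appeared in the study of the Benjamin--Ono equation~\cite{FF81}; for their general theory see~\cite{Fu83,Do93}. Finkel and Fokas~\cite{FF02} proposed to seek a master symmetry of $q_t=K$ in the form $[K,f]_L+\tau_1$, where $f$ is an $x$-integral of the scaling and $\tau_1$ is a correction independent of $x$. With $\tau_1=0$ they recovered the Burgers and Ibragimov--Shabat equations. Wang~\cite{Wa15} placed the ansatz $[K,f]_L$ in the representation theory of $\mathfrak{sl}(2)$, and Serwa~\cite{Se24} applied it to several two-component systems. In all these works the decisive commutator has to be computed anew for each order and each number of components.

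Classifications based on symmetries are known for scalar equations of any order~\cite{SW98}, for two-component systems~\cite{SW04,MNW26}, and for isotropic vector systems of low order~\cite{SoW01,TW05}. The closest result for arbitrarily many components is that of Svinolupov~\cite{Sv89}, who showed that second-order Burgers-type systems with higher symmetries correspond to left-symmetric algebras.

In this paper we find all the systems for which the ansatz $[K,f]_L$ succeeds, in the class of polynomial systems with positive weights and invertible linear part. The order, the number of components, the weights and the leading matrix are arbitrary. The answer is an explicit formula whose only datum is a solution of a finite set of quadratic equations. Svinolupov's systems form one special case.

We begin with the class of systems, the candidate master symmetry, and the algebraic objects that appear in the answer.

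\head{Definition 1.1} {\em (The systems). Let $V=\CC^N$ and $n\ge2$. Let $\La$ be a diagonal matrix with positive entries $\la_\al$ and eigenspaces $V_\la$, and let $A$ be an invertible matrix commuting with $\La$. Denote by $\cP$ the ring of polynomials in $q^\al_j=\pa_x^jq^\al$, where $q_j^\al$ has\/ {\em weight} $\la_\al+j$. We consider the systems
\begin{equation}\label{sys}
q_t=K,\qquad K=Aq_n+\text{terms of degree at least two},
\end{equation}
where $K^\al\in\cP$ has weight $\la_\al+n$.}

\medskip
Let $D$ be the total $x$-derivative. Define two more derivations of $\cP$ by
\begin{equation}\label{WF}
\sW q_j=(\La+j)q_j,\qquad \sF q_j=j\Big(\La+\frac{j-1}2\Big)q_{j-1}.
\end{equation}
They satisfy $[\sF,D]=\sW$. As in~\cite{FF02}, we write $[P,Q]_L=P'Q-Q'P$, where the prime is the Fr\'echet derivative. The scaling of~\eqref{sys} is $\tau_0=\La q+xq_1$, and it equals $[q_1,f]_L$ for
$$
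f=x\La q+\tfrac12x^2q_1 .
$$
For $P\in\cP$ we have $P'f=\frac12x^2DP+x\sW P+\sF P$. Hence the candidate of~\cite{FF02,Wa15} is
\begin{equation}\label{tau}
\tau=\frac1n\,[K,f]_L=xK+\frac1n\,\sF K .
\end{equation}

\head{Definition 1.2} {\em (Master symmetries~\cite{FF02}). The function $\tau$ is a\/ {\em master symmetry} of~\eqref{sys} if $[q_1,\tau]_L=K$ and $[K,\tau]_L$ is independent of $x$ and commutes with $K$.}

\medskip
For~\eqref{tau} the first two conditions always hold. The problem is therefore to solve
\begin{equation}\label{serre}
\big[K,[K,[K,f]_L]_L\big]_L=0 .
\end{equation}

\head{Definition 1.3} {\em (The algebras $\fn$ and $\fg$). A bilinear form $B$ on $V$ is\/ {\em admissible} if $B(Av,\tv)=(-1)^{n-1}B(v,A\tv)$. Let $\cB_+$ be the space of symmetric admissible forms that pair each $V_\la$ only with $V_{1-\la}$. Let $\cB_-$ be the space of skew admissible forms that pair only $V_1$ with $V_1$. Denote by $v\vee\tv\in\cB_+^*$ and $v\wedge\tv\in\cB_-^*$ the functionals $B\mapsto B(v,\tv)$, and by $\hat v$ the component of $v$ in $V_1$. We set
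$$
\fn=V_1\oplus\cB_+^*\oplus\cB_-^*,\qquad
\big[(z,w,y),(\tilde z,\tilde w,\tilde y)\big]=(0,0,z\wedge\tilde z).
$$
Let $\fg$ be the Lie algebra of matrices commuting with $A$ and $\La$. It acts on $\fn$ by derivations, with $M\cdot z=Mz$, $M\cdot(v\vee\tv)=Mv\vee\tv+v\vee M\tv$, and likewise for $\wedge$.}

\head{Definition 1.4} {\em (Rota--Baxter operators). A linear map $T:\fn\to\fg$ is a\/ {\em Rota--Baxter operator} if
\begin{equation}\label{RB}
[T(b),T(\tb)]=T\big(T(b)\cdot\tb-T(\tb)\cdot b+[b,\tb]\big),\qquad b,\tb\in\fn .
\end{equation}}

These are the $\mathcal O$-operators of weight one of~\cite{BGN10}. Equation~\eqref{RB} says that the graph of $T$ is a subalgebra of $\fg\ltimes\fn$. The relation of such subalgebras to simply transitive actions on nilpotent groups is studied in~\cite{BDV12}.

\head{Definition 1.5} {\em (Changes of variables). A substitution $q=P(u)$ is\/ {\em $f$-preserving} if $P=u+{}$nonlinear terms, $P^\al$ is a differential polynomial of weight $\la_\al$, and $\sF P=0$.}

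\medskip
The nonlinear terms of $P^\al$ involve only components of smaller weight, so $P$ has a polynomial inverse. If $\max\la_\al<2\min\la_\al$, and in particular if all weights are equal, $P$ is the identity.

\subsection*{The classification}

Put $n_j=1+j(n-1)$. For $j\ge0$ and $m=n_j$, define the $\fn$-valued polynomial
\begin{equation}\label{theta}
\theta_j(v_0,v_1,\dots)=\Big(A^j\hat v_{m-1},\ \sum_{i=0}^{m-1}(-1)^iA^jv_{m-1-i}\vee v_i,\ \frac12\sum_{i=0}^{m-2}(-1)^iA^jv_{m-2-i}\wedge v_i\Big).
\end{equation}

\head{Construction 1.1} {\em (The hierarchy of a Rota--Baxter operator).\\
1. Choose a Rota--Baxter operator $T:\fn\to\fg$.\\
2. Set $\nabla=D+T(\hat q,\,q\vee q,\,0)$ and $U_j=T\big(\theta_j(q,\nabla q,\nabla^2q,\dots)\big)$.\\
3. Define
\begin{equation}\label{KT}
K_j^T=A^j\nabla^{n_j}q-U_jq,\qquad j\ge1 .
\end{equation}}

\head{Theorem 1.1} {\em (Classification). The function~\eqref{tau} is a master symmetry of~\eqref{sys} if and only if an $f$-preserving substitution $q=P(u)$ takes~\eqref{sys} into $u_t=K_1^T(u)$ for some Rota--Baxter operator $T$. The pair $(T,P)$ is unique, and every pair occurs. In this case:

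(i) The flows $K_1=K$, $K_{j+1}=[K_j,\tau]_L/n_j$ belong to $\cP^N$, commute, and are taken into $K_j^T$.

(ii) On solutions of $u_t=K_j^T(u)$ the equations $\psi_x=\psi U_0$, $\psi_t=\psi U_j$ are compatible. If $\psi$ is a matrix solution commuting with $A$, then $v=\psi u$ satisfies $v_t=A^jv_{n_j}$.

(iii) The system commutes with a system~\eqref{sys} of order two if $n$ is even, and of order three if $n$ is odd.}

\medskip
Thus~\eqref{serre} is equivalent to the quadratic equations~\eqref{RB}, which depend on $n$ only through its parity. The theorem also shows that in this class the uncorrected ansatz yields only linearizable systems.

The proof is given in Section~2, and examples in Section~3. The Appendix extends the theorem to $f+g$, where $g$ is a homogeneous polynomial with only nonlinear terms. We make no claim about a correction $\tau_1\ne0$, zero weights, or nonlocal terms, which occur in Examples~2.2--2.4 of~\cite{FF02}. Nor do we treat $g$ with constant or linear terms; constant terms are used in some examples of~\cite{Se24}.

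\head{Example 1.1} Let $N=1$ and $A=1$. Then $\fn=0$ unless $\la=1$, or $\la=\frac12$ and $n$ is odd. In these two cases $\dim\fn=1$, so every $T$ satisfies~\eqref{RB}, and a nonzero $T$ can be scaled to $1$. For $\la=1$ we get the Burgers hierarchy $K=D(D+q)^{n-1}q$. For $\la=\frac12$ we get
$$
K=\nabla^nq-q\sum_{i=0}^{n-1}(-1)^i(\nabla^{n-1-i}q)(\nabla^iq),\qquad\nabla=D+q^2 .
$$
When $n=3$ this is the Ibragimov--Shabat equation, whose linearization is known~\cite{Ca87}:
$$
K=q_3+3q^2q_2+9qq_1^2+3q^4q_1,\qquad
\tau=xK+\tfrac32q_2+5q^2q_1+\tfrac12q^5 .
$$
This agrees with~\cite{FF02}. There are no other nonlinear scalar solutions of~\eqref{serre} in our class, at any order.

\subsection*{Master symmetries and conservation laws}

It was observed in~\cite{FF02} that the master symmetries of the Burgers and Ibragimov--Shabat equations lead to trivial conservation laws. In Section~4 we trace this to the weight of their densities. We also show that for suitable $T$ the local master symmetry~\eqref{tau} generates infinitely many nontrivial laws.

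\section{Classifying master symmetries}

We first linearize~\eqref{sys} by a formal series, in the spirit of~\cite{Ro78}. We then locate the poles of this series. Finally we identify the system with a quotient of the linear one by a symmetry algebra; such quotients are a classical source of differential substitutions~\cite{So88}.

We use the symbolic representation~\cite{GD75,SW98} with rational symbols. Let $\cS_k$ be the space of rational functions of $\xi_1,\dots,\xi_k$ with values in the $k$-linear forms on $V$, invariant under simultaneous permutations of the $\xi_i$ and of the arguments of the form. With the symmetrized tensor product, $\cS=\prod_{k\ge0}\cS_k$ is a commutative algebra, and $k$ is called the degree. It contains a copy of $\cP$ with variables $v_j^\al=\xi_1^je^\al$, where the $e^\al$ are the coordinates on $V$.

We write $A_i,\La_i$ for the action of $A,\La$ on the $i$-th argument, and $A_0,\La_0$ for their action on the vector index of an element of $\cS^N$. The operators
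$$
D_j=\sum_{i=1}^kA_i^j\xi_i^{n_j},\qquad
\sW=\sum_{i=1}^k(\xi_i\pa_{\xi_i}+\La_i),\qquad
\sF=\sum_{i=1}^k\big(\tfrac12\xi_i\pa_{\xi_i}^2+\La_i\pa_{\xi_i}\big)
$$
are derivations of $\cS$. Here $D_0=D$, the $D_j$ are the commuting linear flows $v_t=A^jv_{n_j}$, and $\sW,\sF$ extend~\eqref{WF}. A computation in one variable gives
\begin{equation}\label{lin}
[\sF,D]=\sW,\qquad \big[[\sF,D_1],D_j\big]=n\,n_jD_{j+1}.
\end{equation}
In particular $\ad_{D_1}^3\sF=0$.

\head{Observation 2.1} {\em (Formal linearization). There is a unique series $\Psi=v+\Psi_2+\Psi_3+\cdots$, with $\Psi_k\in\cS_k^N$, such that $D_1\Psi=K(\Psi)$. It satisfies $\sW\Psi=\La\Psi$. Equation~\eqref{serre} holds if and only if $\sF\Psi=0$. In that case the $K_j$ belong to $\cP^N$, commute, and satisfy $D_j\Psi=K_j(\Psi)$.}

\medskip
Indeed, put
$$
G_j=\sum_{i=1}^kA_i^j\xi_i^{n_j}-A_0^j(\xi_1+\dots+\xi_k)^{n_j}.
$$
For $k\ge2$ the eigenvalues of $G_1$ are nonzero polynomials, since $A$ is invertible and $n\ge2$. The equation for $\Psi$ expresses $G_1\Psi_k$ through terms of lower degree. This gives existence, uniqueness and homogeneity. The operator $\cL\delta=D_1\delta-K'(\Psi)\delta$ acts as $G_1$ on the lowest term of $\delta$, so
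\begin{equation}\label{inj}
\cL\text{ is injective on series with no terms of degree $0$ or $1$.}
\end{equation}

Let $\pi:\cP\to\cS$ be the homomorphism $q_j\mapsto D^j\Psi$. It is injective, because it preserves lowest terms. Let $\sK$ be the derivation $P\mapsto P'K$ of $\cP$. Then $\pi$ commutes with $D$ and $\sW$, and $D_1\pi=\pi\sK$. The derivation $P\mapsto P'f$ becomes $\sF$ at $x=0$, and the bracket $[K,\,\cdot\,]_L$ corresponds to $-\ad_\sK$.

The map $\Delta=\sF\pi-\pi\sF$ is a derivation along $\pi$. It commutes with $D$, and $\Delta q=\sF\Psi$. For any such derivation, $D_1\Delta-\Delta\sK$ is another one, with value $\cL\Delta q$ at $q$. Applying this three times and using $\ad_{D_1}^3\sF=0$, we get
$$
\cL^3\sF\Psi=\pi\Big(\big[K,[K,[K,f]_L]_L\big]_L\Big).
$$
Since $\sF v=0$, the stated equivalence follows from~\eqref{inj}.

If $\sF\Psi=0$, then $\sF\pi=\pi\sF$. Suppose that $K_j\in\cP^N$ and $D_j\Psi=K_j(\Psi)$. Then $K_j$ commutes with $K$, because $\pi$ is injective. Hence $\pa_x[K_j,\tau]_L=[K_j,K]_L=0$, so $K_{j+1}\in\cP^N$, and~\eqref{lin} gives $D_{j+1}\Psi=K_{j+1}(\Psi)$. The $K_j$ commute because the $D_j$ do. \hfill$\square$

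\medskip
In the next observation $\phi$ is a scalar rational function, and each $\La_i$ in $\sF$ is replaced by a number $\la_i>0$.

\head{Observation 2.2} {\em (Residues). Let $\sF\phi=0$.

(a) If $k=2$ and $\phi$ has a pole on the line $\xi_2=c\,\xi_1$, then $c=0$ or $c=-1$.

(b) If $\phi$ has a simple pole on $\xi_1=0$, then $\la_1=1$.

(c) If $\phi$ has a simple pole on $\xi_1+\xi_2=0$, its residue is $\xi_1^\nu\chi(\xi_3,\dots,\xi_k)$, where $\nu=1-\la_1-\la_2$ is an integer, $\nu(\la_1-\la_2)=0$ and $\sF\chi=0$.}

\medskip
Indeed, in (a) the most singular term of $\sF\phi$ is a nonzero multiple of $c^2\xi_1+\xi_2$, which equals $c(c+1)\xi_1$ on the line. Part (b) follows from $(\frac12\xi\pa_\xi^2+\la\pa_\xi)\xi^{-1}=(1-\la)\xi^{-2}$.

For (c), use the coordinates $s=\xi_1+\xi_2$ and $\eta=\xi_1$. Then
\begin{equation}\label{F12}
\sF=\tfrac12s\pa_s^2+(\eta\pa_\eta+\la_1+\la_2)\pa_s+\tfrac12\eta\pa_\eta^2+\la_1\pa_\eta+\sF_{\ge3},
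\end{equation}
where $\sF_{\ge3}$ acts on the remaining variables. Write $\phi=r/s+O(1)$. The coefficient of $s^{-2}$ in $\sF\phi$ gives $\eta\pa_\eta r=\nu r$, so $r=\eta^\nu\chi$. The coefficient of $s^{-1}$ gives
$$
\tfrac12\nu(\la_1-\la_2)\eta^{\nu-1}\chi+\eta^\nu\sF_{\ge3}\chi=0,
$$
and the two terms vanish separately. \hfill$\square$

\head{Observation 2.3} {\em (Poles). Let $\sF\Psi=0$. Then $\Psi_k$ has only simple poles, and they lie on hyperplanes $\xi_i=0$ and $\xi_i+\xi_l=0$. The residue on $\xi_i+\xi_l=0$ is annihilated by $A_i+(-1)^nA_l$, and it is zero if $k=2$.}

\medskip
Indeed, we argue by induction on $k\ge2$. Let $\phi$ be the component of $\Psi_k$ in a joint generalized eigenspace of $A_0,\dots,A_k$ and $\La_0,\dots,\La_k$, with eigenvalues $a_i$ and $\la_i$. By Observation~2.1, $G_j\phi=R_j$ for all $j\ge1$. Here $R_j$ is a sum of polynomial multiples of products of symbols of lower degree, in disjoint sets of variables. Each hyperplane is a pole of at most one factor, so $R_j$ has the asserted properties. For $k\le3$ it has no pole on $\xi_i+\xi_l=0$.

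Let $H$ be an irreducible hypersurface. If the eigenvalue of some $G_j$ does not vanish identically on $H$, then $G_j^{-1}$ is regular along $H$ and commutes with the $A_i$. The assertion then holds along $H$.

Suppose instead that all these eigenvalues vanish on $H$. Put $\xi_0=-\xi_1-\dots-\xi_k$ and
$$
Z_i=A_i\xi_i^{n-1}\quad(i\ge1),\qquad Z_0=A_0(-\xi_0)^{n-1},\qquad\text{so that}\qquad G_j=\sum_{i=0}^k\xi_iZ_i^j .
$$
Let $\zeta_i$ be the eigenvalue of $Z_i$. Divide the indices $i$ with $\xi_i|_H\not\equiv0$ into classes, according to the function $\zeta_i|_H$. By the Vandermonde determinant, the sum of the $\xi_i$ over each class vanishes on $H$, so each class has at least two elements. Within a class the ratios $\xi_i/\xi_l$ are constant on $H$, because their $(n-1)$-st powers are. Therefore
$$
k-1=\dim H\le\text{number of classes}\le\tfrac12(k+1),
$$
and $k\le3$. If $k=3$, there are two classes of two elements. If $k=2$, there is one class. Should it have three elements, $H$ is a line that is not a pole, by Observation~2.2(a).

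In all remaining cases there is a class $\{i,l\}$ such that $H$ is the hyperplane $s=\xi_i+\xi_l=0$, and $R_j$ is regular along $H$. For $k=3$ we choose the class that does not contain $0$. Let $\phi=s^{-d}(r+sr_1+\cdots)$ with $d\ge1$ and $r\ne0$. On $H$ we have
$$
G_jr=0,\qquad\text{and}\qquad G_jr_1+(\pa_sG_j)r=0\quad\text{if }d\ge2 .
$$
An index whose $\xi$ vanishes on $H$ contributes to neither equation, since $n_j\ge2$. As functions of $j$, the left-hand sides are sums over the classes of $\zeta^j$ times a polynomial in $j$, with distinct nonzero $\zeta$. Hence the contribution of each class vanishes separately, for all integers $j$. For the class $\{i,l\}$ the second equation reads
$$
(\xi_iZ_i^j+\xi_lZ_l^j)r_1+n_j\big((\pa_s\xi_i)Z_i^j+(\pa_s\xi_l)Z_l^j\big)r=0 .
$$
At $j=0$ this gives $r=0$. Thus $d=1$. If $i,l\ge1$, the first equation at $j=1$ gives $(A_i+(-1)^nA_l)r=0$.

Finally, let $k=2$ and suppose that there is a pole on $\xi_1+\xi_2=0$. By Observation~2.2(c), the homogeneous function $\phi$ has degree $-\la_1-\la_2$. By $\sW\Psi=\La\Psi$, its degree is $\la_0-\la_1-\la_2$. This contradicts $\la_0>0$. \hfill$\square$

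\medskip
The operator $D$ is invertible on $\cS_k$ for $k\ge1$. We introduce the $\fn$-valued potential
$$
p=(z,w,y),\qquad z=D^{-1}\hat v,\quad w=D^{-1}(v\vee v),\quad y=\tfrac12D^{-1}(z\wedge v).
$$
Up to constants, the symbols of the coordinates of $z,w,y$ are elements of $V_1^*,\cB_+,\cB_-$ multiplied respectively by
\begin{equation}\label{blocks}
\frac1{\xi_1},\qquad \frac1{\xi_1+\xi_2},\qquad \frac{\xi_1^{-1}-\xi_2^{-1}}{\xi_1+\xi_2}.
\end{equation}
The corresponding weights satisfy $\la_1=1$, $\la_1+\la_2=1$ and $\la_1=\la_2=1$. With these weights $\sF$ annihilates the three functions, as one sees from~\eqref{F12}. Thus $\sF p=\sW p=0$.

\head{Observation 2.4} {\em (Potentials). The $v_j^\al$ and the coordinates of $p$ are algebraically independent. If $\sF\Psi=0$, then each $\Psi_k$ is a polynomial in them.}

\medskip
Indeed, fix weights $\la_1,\dots,\la_k$. Choose disjoint blocks of one or two variables whose weights satisfy the conditions just listed. Call {\em elementary} the product of the functions~\eqref{blocks} of these blocks with a monomial in the remaining variables.

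The elementary functions are linearly independent. The residue on $\xi_i+\xi_l=0$ isolates those containing the block $\{i,l\}$, and induction on $k$ applies to them. Those with no block of two variables are distinct Laurent monomials. In the symbol of a polynomial in $v_j,z,w,y$, the coefficients of the elementary functions are, up to nonzero factors, the polarizations of its multihomogeneous parts. This proves the first statement.

Now let $\phi$ be a scalar function with $\sF\phi=0$, having only simple poles on hyperplanes $\xi_i=0$ and $\xi_i+\xi_l=0$. We show by induction on $k$ that it is a combination of elementary functions. Suppose that $\xi_1+\xi_2=0$ is a pole, with residue $\xi_1^\nu\chi$. Since $\nu<1$, either $\nu=0$ or $\nu<0$. In the latter case $\la_1=\la_2$, and $\phi$ has a pole on $\xi_1=0$ or on $\xi_2=0$. Observation~2.2(b) then gives $\la_1=\la_2=1$ and $\nu=-1$.

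In both cases a multiple $\epsilon(\xi_1,\xi_2)$ of one of the functions~\eqref{blocks} has residue $\xi_1^\nu$. Since $\chi$ does not depend on $\xi_1$, its poles are simple and are among the poles of $\phi$ that do not involve $\xi_1,\xi_2$. By induction, $\chi$ is a combination of elementary functions. The difference $\phi-\epsilon\chi$ satisfies the same hypotheses as $\phi$, and has fewer poles of the form $\xi_i+\xi_l=0$. When none of these is left, we have a Laurent polynomial, which is a combination of elementary functions by Observation~2.2(b).

Apply this to the components of $\Psi_k$. By Observation~2.3 and linear independence, the tensor coefficient of an elementary function containing the block $\{i,l\}$ is annihilated by $A_i+(-1)^nA_l$. It is therefore an admissible form in these two arguments. After symmetrization each term is a polynomial in $v_j,z,w,y$. \hfill$\square$

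\medskip
Let $\cA\subset\cS$ be the ring of series whose homogeneous parts are polynomials in the $v_j$ and $p$. The linear flows preserve $\cA$, because
\begin{equation}\label{Djp}
D_jp=\theta_j+\tfrac12[p,\theta_j],\qquad\theta_j=\theta_j(v_0,v_1,\dots).
\end{equation}
To check this, apply $D$. With $m=n_j$, the sums in~\eqref{theta} telescope, and admissibility gives
$$
D\theta_j=\big(A^j\hat v_m,\ 2A^jv_m\vee v,\ A^jv_{m-1}\wedge v\big).
$$
The derivative of $\frac12[p,\theta_j]$ adds $\frac12v\wedge A^jv_{m-1}+\frac12z\wedge A^jv_m$ to the last component. The sum is $D_jDp$, as required.

For $(M,b)\in\fg\ltimes\fn$, define a derivation of $\cA$ by
$$
X_{M,b}\,v_j=Mv_j,\qquad X_{M,b}\,p=M\cdot p+b+\tfrac12[b,p].
$$
It lowers the degree by at most two, so it acts on series. It commutes with $\sF$ and $\sW$. It commutes with every $D_j$ by~\eqref{Djp}, since $X_{M,b}\theta_j=M\cdot\theta_j$ and double brackets vanish in $\fn$. Evaluation on $v_j$ and $p$ shows that
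\begin{equation}\label{XX}
[X_{M,b},X_{\tilde M,\tb}]=-X_{[M,\tilde M],\;M\cdot\tb-\tilde M\cdot b+[b,\tb]}.
\end{equation}

\head{Observation 2.5} {\em (The operator $T$). Let $\sF\Psi=0$. For each $b\in\fn$ there is a unique $T(b)\in\fg$ such that $X_{T(b),b}\Psi=0$. The map $T$ is a Rota--Baxter operator.}

\medskip
Indeed, $\delta=X_{0,b}\Psi$ satisfies $\cL\delta=0$, $\sF\delta=0$ and $\sW\delta=\La\delta$. Constants and $z$ have weight zero, so $\delta$ has no constant term, and its part of degree one is a combination of the $v_j$. By~\eqref{WF} and the positivity of $\La$, the equation $\sF\delta=0$ excludes $j>0$. Thus this part is $-Mv$, where $M$ commutes with $\La$. The part of degree one of $\cL\delta=0$ shows that $M$ commutes with $A$.

Since $X_{M,0}\Psi=Mv+\cdots$, this $M$ is the only element of $\fg$ for which $X_{M,b}\Psi$ has no terms of degree less than two. Then $X_{M,b}\Psi=0$ by~\eqref{inj}. The pairs $(M,b)$ annihilating $\Psi$ form a subalgebra by~\eqref{XX}, and this is~\eqref{RB}. \hfill$\square$

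\medskip
Now let $T$ be any Rota--Baxter operator, and put $X_b=X_{T(b),b}$. Call an element of $\cA$ {\em invariant} if every $X_b$ annihilates it. The derivation $X_b$ is the derivative in $p$ along $b$, plus terms that preserve the degree in $p$. Looking at the lowest term in $p$, we conclude that
\begin{equation}\label{restr}
\text{an invariant is determined by its restriction to }p=0 .
\end{equation}

\head{Observation 2.6} {\em (The quotient). There is an invertible matrix $\psi(p)$, commuting with $A$ and $\La$, such that $u=\psi^{-1}v$ is invariant, $\sF u=0$, and
\begin{equation}\label{quot}
\nabla^iu=\psi^{-1}v_i,\qquad D_j\psi=\psi\,U_j(u),\qquad D_ju=K_j^T(u).
\end{equation}}

Indeed, the vector fields $X_b$ span the tangent spaces of $\fn$ near $p=0$. By~\eqref{RB} and~\eqref{XX}, the equations
$$
X_b\psi=T(b)\psi,\qquad\psi(0)=I,
$$
are compatible. The Frobenius theorem gives a unique analytic solution $\psi(p)$, and by uniqueness it commutes with $A$ and $\La$. The series $u^{(i)}=\psi^{-1}v_i$ are invariant, and $\sF u=0$ because $\sF p=\sF v=0$.

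The matrices $\psi^{-1}D_j\psi$ and $T\big(\theta_j(u^{(0)},u^{(1)},\dots)\big)$ are both invariant. By~\eqref{Djp}, both reduce to $T\big(\theta_j(v_0,v_1,\dots)\big)$ at $p=0$. They are therefore equal, by~\eqref{restr}. For $j=0$ this says that $\psi^{-1}D\psi=T(\hat u,u\vee u,0)$. Hence $u^{(i+1)}=\nabla u^{(i)}$, which gives the first two equations in~\eqref{quot}. The third follows from
$$
D_ju=\psi^{-1}A^jv_{n_j}-(\psi^{-1}D_j\psi)u . \eqno{\square}
$$

\head{Proof of Theorem 1.1.} Take any pair $(T,P)$. By~\eqref{theta} and~\eqref{KT}, $K_1^T$ belongs to the class~\eqref{sys}, and so does its transform $K$ under $P$. By Observation~2.6, the series of Observation~2.1 for $K_1^T$ is $u$, and the one for $K$ is $\Psi=P(u)$. Since $\sF u=0$ and $\sF P=0$, we have $\sF\Psi=0$. Thus $\tau$ is a master symmetry. The series $\Psi$ is invariant, so $T$ is the operator of Observation~2.5 and is determined by $K$. Substitution of $u$ is injective on $\cP$, so $P$ is determined as well.

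Conversely, let $\tau$ be a master symmetry. Take $T$ from Observation~2.5 and $u$ from Observation~2.6. The restriction $P_0(v,v_1,\dots)=\Psi|_{p=0}$ is a polynomial, because there are finitely many monomials of each weight. By~\eqref{restr} and~\eqref{quot},
$$
\Psi=P_0(u,\nabla u,\nabla^2u,\dots)=:P(u).
$$
The polynomial $P$ has linear part $u$ and the required weights. From $\sF\Psi=\sF u=0$ and injectivity we get $\sF P=0$. Comparing $D_j\Psi=K_j(\Psi)$ with $D_ju=K_j^T(u)$, we see that $P$ takes $K_j$ into $K_j^T$. This proves the classification and~(i).

For (ii), the equation $DD_j\psi=D_jD\psi$ and injectivity give the polynomial identity $U_0'K_j^T-DU_j=[U_0,U_j]$. This is the compatibility condition. Then
$$
(\psi u)_t=\psi\,(U_ju+K_j^T)=A^j\psi\nabla^{n_j}u=A^jD^{n_j}(\psi u).
$$
For (iii), note that $\fn$, $\fg$ and $\Psi=P(\psi(p)^{-1}v)$ depend on $n$ only through its parity. The same $\Psi$ therefore intertwines the systems of all orders of that parity with commuting linear flows. \hfill$\square$

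\section{Constructing master symmetries}

\head{Example 3.1} Let $\La=A=I$ and let $n$ be even. There are no nonzero admissible forms, so $\fn=V$. Equation~\eqref{RB} says that $v\circ\tv=T(v)\tv$ is a left-symmetric product. For $n=2$, Construction~1.1 gives Svinolupov's systems~\cite{Sv89}
$$
q_t=q_2+2\,q\circ q_1+q\circ(q\circ q)-(q\circ q)\circ q .
$$

\head{Example 3.2} Let $\La=A=I$ and let $n$ be odd. Now $\fn=V\oplus\bigwedge^2V$ is the free two-step nilpotent Lie algebra. Left-symmetric products correspond to the operators $T$ that vanish on $\bigwedge^2V$, but there are other solutions. For $N=2$, with $v\wedge\tv=v^1\tv^2-v^2\tv^1$, take
$$
T(z^1,z^2,y)=\operatorname{diag}\big(z^1,\ z^2+y-z^1\big).
$$
Both sides of~\eqref{RB} vanish. For $n=3$ and $q=(r,s)$ we obtain
$$
r_t=D(r_2+3rr_1+r^3),\qquad
s_t=D\big(s_2+3(s-r)s_1+s^3-3rs^2+3r^2s\big).
$$
Since $T$ is unique, this system does not come from a left-symmetric algebra.

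\medskip
The next examples use a source of solutions of~\eqref{RB} that is standard for left-symmetric algebras; see~\cite{Ba99}.

\head{Observation 3.1} {\em (Open orbits). Let $\fk\subset\fg$ be a subalgebra and $E$ a $\fk$-module. Let $b\mapsto\bar b$ be a $\fk$-equivariant linear map $\fn\to E$ that vanishes on $[\fn,\fn]$. Suppose that $M\mapsto Mc$ is a bijection $\fk\to E$ for some $c\in E$. Then $T(b)c=\bar b$ defines a Rota--Baxter operator with values in $\fk$.}

\medskip
Indeed, the two sides of~\eqref{RB} lie in $\fk$, and both send $c$ to $T(b)\bar\tb-T(\tb)\bar b$. \hfill$\square$

\head{Example 3.3} Let $\La=\frac12I$ and $n=3$. By Theorem~1.1, the complete list of solutions of~\eqref{serre} is
\begin{equation}\label{IS}
q_t=A\nabla^3q-T\big(2Aq\vee\nabla^2q-A\nabla q\vee\nabla q\big)q,\qquad\nabla=D+T(q\vee q),
\end{equation}
where $T:\cB_+^*\to\fg$ satisfies~\eqref{RB}.

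For diagonal $A$, Observation~3.1 with $\fk=\CC I$ gives $T(v\vee\tv)=\langle v,\tv\rangle I$, where $\langle\,,\rangle$ is the standard bilinear form. If $A=I$, this is the vector Ibragimov--Shabat equation of~\cite{SoW01}. If $N=2$ and $A=\operatorname{diag}(1,a)$, it is the system of weight $\frac12$ considered in~\cite{Se24}.

For $A=I$ we may instead take for $\fk$ the lower triangular matrices, for $E=\fn$ the symmetric matrices, and $c=\frac12I$. Then $T(w)$ is the lower triangular matrix with $T(w)+T(w)^{\mathsf t}=2w$. This gives a different $N$-component Ibragimov--Shabat system for each $N\ge2$.

\head{Example 3.4} Let $q=(\ell,Q)$ consist of a linear and a quadratic form in two variables $e_1,e_2$. Give them weights $\la$ and $1-\la$, where $0<\la<1$, and let $A(\ell,Q)=(\ell,(-1)^{n-1}Q)$. Take $\fk=\mathfrak{gl}(2)$, acting by the operators $e_i\pa_{e_l}$. Take for $E$ the cubic forms, with $\overline{q\vee q}=\ell Q$ and $c=e_1^3+e_2^3$.

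For $C=c_0e_1^3+c_1e_1^2e_2+c_2e_1e_2^2+c_3e_2^3$, the unique element of $\fk$ that sends $c$ to $C$ is
$$
M_C=\tfrac13\big(c_0e_1\pa_{e_1}+c_1e_2\pa_{e_1}+c_2e_1\pa_{e_2}+c_3e_2\pa_{e_2}\big).
$$
Observation~3.1 therefore gives a five-component system with a master symmetry in every order. For $n=2$ it is
$$
\ell_t=\nabla^2\ell-M_J\ell,\qquad Q_t=-\nabla^2Q-M_JQ,
$$
where $\nabla=D+M_{\ell Q}$ and $J=Q\nabla\ell-\ell\,\nabla Q$. This is an analogue of the Eckhaus equation~\cite{CD87} in which $\psi$ takes values in a representation of $GL(2)$. We do not know of an earlier occurrence of these systems.

\section{Master symmetries and conservation laws}

We call $\rho\in\cP$ a conserved density if $\sK\rho=D\sigma$ for some $\sigma\in\cP$. We write $\rho\sim\tilde\rho$ if the difference is the total derivative of a polynomial in $x$ and the $q_j$. By~\eqref{tau}, the master symmetry acts on densities by
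\begin{equation}\label{act}
\rho'\tau=x\sK\rho+\frac1n[\sF,\sK]\rho .
\end{equation}

\head{Observation 4.1} {\em (Densities of weight one). If a conserved density $\rho$ has weight one, then $\rho'\tau\sim0$.}

\medskip
Indeed, $\sF\rho=0$, and $\sigma$ can be taken of weight $n$. Since $[\sF,D]=\sW$, Eq.~\eqref{act} gives $\rho'\tau=D(x\sigma+\frac1n\sF\sigma)$. \hfill$\square$

\medskip
This covers the densities $q$ and $q^2$ of the Burgers and Ibragimov--Shabat equations.

\head{Observation 4.2} {\em (Invariant forms). Let $K=K_1^T$. Let $B$ be an admissible form supported on $V_\la\times V_\mu$, such that $B(Mv,\tv)+B(v,M\tv)=0$ for all $M\in T(\fn)$. Then $\rho_m=B(q,\nabla^mq)$ is a conserved density for every $m\ge0$, and
$$
\rho_m'\tau\sim(\la+\mu+m-1)\,B(q,A\nabla^{m+n-1}q).
$$}

Indeed, $B(v_i,v_l)$ is invariant, so it equals $B(\nabla^iu,\nabla^lu)$ by~\eqref{restr}. The same holds with $A$ inserted in either argument. Since $\pi$ intertwines the operators in~\eqref{act}, both statements reduce to the linear system. There
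$$
\tau=A\Big(xv_n+\Big(\La+\frac{n-1}2\Big)v_{n-1}\Big),
$$
and they follow by integration by parts. \hfill$\square$

\head{Example 4.1} In~\eqref{IS} take $A=I$ and $T(v\vee\tv)=\langle v,\tv\rangle M$, where $M\ne0$ is a skew matrix. Both sides of~\eqref{RB} vanish. The densities $\rho_m=\langle q,\nabla^mq\rangle$ satisfy $\rho_m'\tau\sim m\,\rho_{m+2}$. For even $m$ they are nontrivial, since their quadratic parts are not total derivatives. Thus the local master symmetry generates infinitely many conservation laws from $\rho_2$.

\section*{Appendix}

The method of~\cite{FF02} allows one to replace $f$ by $f+g$, with $g$ independent of $x$. We show that this gives nothing new when $g^\al\in\cP$ has weight $\la_\al-1$ and contains only nonlinear terms.

Put $\sF_gP=\sF P+P'g$, so that $[\sF_g,D]=\sW$. Let $\cP_s$ be the finite-dimensional space of polynomials of weight $s$ with only nonlinear terms. On $\cP_s$ we have $\sF_gD=D\sF_g+s$. The nonzero eigenvalues of $D\sF_g$ on $\cP_s$ are eigenvalues of $\sF_gD$ on $\cP_{s-1}$. By induction, all eigenvalues of $\sF_gD$ are positive, so this operator is invertible. The new variables
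$$
\tilde q=q-D(\sF_gD)^{-1}g
$$
satisfy $\sF_g\tilde q=0$. In these variables $f+g$ becomes $x\La\tilde q+\frac12x^2\tilde q_1$, and the system stays in the class~\eqref{sys}. Hence Theorem~1.1 applies.

\end{document}
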